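\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obser}[thm]{Observation}
\newtheorem{question}[thm]{Question}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\wn}{wn}

\begin{document}

\title{Every Peano continuum is a topological fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}
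\maketitle

\begin{abstract}
We prove Hata's conjecture that every Peano continuum is a topological fractal. Moreover, two witnessing maps suffice for every Peano continuum other than the simple closed curve, which is known to need three. We also show that every Peano continuum is a self-regenerating fractal.
\end{abstract}

\section{Introduction}

By a theorem of Hutchinson \cite{Hutchinson}, finitely many contractions $f_1,\dots,f_n$ of a complete metric space determine a unique nonempty compact set $K$ with $K=f_1(K)\cup\dots\cup f_n(K)$, their \emph{attractor}. Hata \cite{Hata} showed that a connected attractor is locally connected, that is, a Peano continuum. The converse fails even up to homeomorphism. Attractors are finite-dimensional, and Banakh and Nowak \cite{BN} found a one-dimensional Peano continuum which is homeomorphic to no attractor.

These examples do not rule out \emph{weak contractions}, that is, maps satisfying $d(f(x),f(y))<d(x,y)$ for $x\ne y$. The compact spaces which, in some compatible metric, are covered by their images under finitely many weak contractions are precisely those in the following definition \cite{BKNNS}. For a family $\F$ of self-maps, $\F^n$ stands for the family of all compositions of $n$ members of $\F$.

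\begin{defn}
A compact metric space $X$ is a topological fractal if there is a finite family $\F$ of continuous self-maps of $X$ such that
\[
X=\bigcup_{f\in\F}f(X)\qquad\text{and}\qquad \lim_{n\to\infty}\ \max_{f\in\F^n}\diam f(X)=0.
\]
The members of such a family are called witnessing maps. The least size of such a family is the witnessing number $\wn(X)$.
\end{defn}

In 1985 Hata \cite{Hata} asked, in the language of weak contractions, whether every Peano continuum is a topological fractal. The positive answer has become known as Hata's conjecture. It was verified for Peano continua with a free arc (see \cite{Dumitru,NF}). Nowak \cite{Nowak} extended this to Peano continua containing a self-regenerating fractal with nonempty interior. Karasov\'a and Vejnar \cite{KV} proved the conjecture for Peano continua with uncountably many local cut points. They obtained $\wn(X)\le3$ for these spaces, and $\wn(X)=2$ when there are uncountably many cut points. Recently Vejnar \cite{Vejnar} showed that the circle has witnessing number three. The conjecture is listed as open in that paper, and so is the value of $\wn(S^n)$ for $n\ge2$. Even the case of the Hilbert cube is posed as a question in \cite{KV}.

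We prove the conjecture and determine all the witnessing numbers. The following is Theorem \ref{main} below.

\begin{mainthm}
Every Peano continuum $X$ is a topological fractal. If $X$ is nondegenerate and is not a simple closed curve, then $\wn(X)=2$.
\end{mainthm}

Thus the hypothesis on local cut points in \cite{KV} can be dropped, and the circle is the only Peano continuum which needs a third map. In Section \ref{secregen} we deduce that every Peano continuum is self-regenerating, which settles two problems from \cite{Nowak}. The questions of \cite{KV,Vejnar} about particular spaces are answered in Section \ref{secfinal}.

Following \cite{KV}, we map $X$ onto a simpler space and produce the contraction there. In \cite{KV} the simpler space is a circle and the map is monotone, which is where the local cut points are needed. Our main construction uses a fixed infinite tree and a map built from distance functions. Each half of this tree is a copy of the whole tree with a dense family of branches cut off. The spare branches can therefore be used to cover $X$, and they are large enough for this once the series of edge lengths converges slowly enough. The way a single branch is mapped onto a compact set, through finer and finer nets, is standard; see \cite{BBGNP} for a characterization of the Lipschitz images of compact $\R$-trees.

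\section{Preliminaries}

We write $\N=\{1,2,\dots\}$ and $\omega=\N\cup\{0\}$. Open and closed balls are denoted by $B(x,r)$ and $\cB(x,r)$, and $\Lip(f)$ is the least Lipschitz constant of $f$. A \emph{path} is a continuous map defined on a compact interval, and $\len(\alpha)$ is the length of a path $\alpha$. A metric $d$ is \emph{geodesic} if any two points $x,y$ are joined by a \emph{geodesic}, that is, by an isometric copy of $[0,d(x,y)]$.

A \emph{Peano continuum} is a nonempty compact, connected and locally connected metrizable space. A \emph{simple triod} is a union of three arcs which have a common endpoint and are otherwise disjoint. We need the following classical facts. For the first three see \cite[Chapter 8]{Nadler}; the last one is the convexification theorem \cite{Bing,Moise}.

\begin{thm}\label{classical}
Let $X$ be a Peano continuum.
\begin{enumerate}[noitemsep,label=(\arabic*)]
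\item For all $a,b\in X$ there is a path from $a$ to $b$ whose image is $X$.
\item Components of open subsets of $X$ are open and arcwise connected.
\item If $X$ is nondegenerate and contains no simple triod, then it is an arc or a simple closed curve.
\item $X$ has a compatible geodesic metric.
\end{enumerate}
\end{thm}

Being a witnessing family does not depend on the choice of a compatible metric. So \emph{the Peano continuum $X$ always carries a geodesic metric $d$}. In particular, its open and closed balls are pathwise connected.

A point $x\in X$ is a \emph{local cut point} if $V\setminus\{x\}$ is disconnected for some connected neighborhood $V$ of $x$. Both sides of a separation of $V\setminus\{x\}$ accumulate at $x$, so $x$ is then a cut point of each smaller connected neighborhood as well.

\begin{obser}\label{plateau}
Let $V$ be a connected open subset of a Peano continuum $X$, let $F\subseteq V$ be a finite set containing no local cut point of $X$, and let $K\subseteq V\setminus F$ be compact. Then there is a compact pathwise connected set $Z$ with $K\subseteq Z\subseteq V\setminus F$.
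\end{obser}

\begin{proof}
Removing the points of $F$ one at a time, we see that the open set $V\setminus F$ is connected. Cover $K$ by finitely many closed balls contained in $V\setminus F$ and join their centers by paths in $V\setminus F$.
\end{proof}

All our witnessing maps come from the next observation.

\begin{obser}\label{factor}
Let $\pi:X\to Y$ be a continuous surjection of compact metric spaces. Let $\gamma_1,\dots,\gamma_k:Y\to X$ be continuous maps whose images cover $X$, and suppose that each $h_i:=\pi\circ\gamma_i$ is a weak contraction. Then the maps $f_i:=\gamma_i\circ\pi$ witness that $X$ is a topological fractal.
\end{obser}

\begin{proof}
The sets $f_i(X)=\gamma_i(Y)$ cover $X$. Let $\rho$ be the metric of $Y$ and let $\Delta_n$ be the maximum of $\diam h(Y)$ over $h\in\{h_1,\dots,h_k\}^n$. Given $\varepsilon>0$, compactness yields $c<1$ such that $\rho(h_i(p),h_i(q))\le c\rho(p,q)$ for all $i$ whenever $\rho(p,q)\ge\varepsilon$. Hence $\Delta_{n+1}\le\max\{\varepsilon,c\Delta_n\}$, and it follows that $\Delta_n\to0$. It remains to use the identity
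\[
f_{i_0}\circ f_{i_1}\circ\dots\circ f_{i_n}=\gamma_{i_0}\circ h_{i_1}\circ\dots\circ h_{i_n}\circ\pi
\]
and the uniform continuity of the maps $\gamma_i$.
\end{proof}

\begin{obser}\label{reparam}
Let $\pi:X\to Y$ be a continuous map of metric spaces, let $c,L>0$, and let $\alpha$ be a path in $X$ with $\len(\pi\circ\alpha)<cL$. Then $\alpha$ has an increasing reparametrization $\beta:[0,L]\to X$ with $\Lip(\pi\circ\beta)<c$.
\end{obser}

\begin{proof}
We may assume that $\alpha$ is defined on $[0,1]$. The function $v(x):=\len(\pi\circ\alpha|_{[0,x]})$ is continuous and nondecreasing. Choose $c'$ with $v(1)/L<c'<c$. Then $\tau(x):=v(x)/c'+(L-v(1)/c')x$ is an increasing homeomorphism of $[0,1]$ onto $[0,L]$, and $\pi\circ\alpha\circ\tau^{-1}$ is $c'$-Lipschitz.
\end{proof}

Note that the path $\alpha$ itself need not have finite length.

\section{Main results}

The proof splits according to the number of points which are not local cut points. Suppose first that there are uncountably many. We introduce a tree $T$, map $X$ onto it in Proposition \ref{structure}, and construct two witnessing maps in Theorem \ref{thmtree}. Together with \cite{KV}, this already proves Hata's conjecture. In the remaining case we replace $T$ by an arc or a figure eight, which gives two maps unless $X$ is a circle (Theorem \ref{thmcut}).

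Let $2^{<\omega}$ be the set of finite words $s=s_1\dots s_n$ in the letters $0,1$, and let $|s|=n$ be the length of $s$. Concatenation is written as juxtaposition, and $0^n$ is the word of $n$ zeros. We write $s\preceq t$ if $s$ is an initial segment of $t$, and then we say that $t$ \emph{extends} $s$. For $t\ne\emptyset$, the word $t^-$ is $t$ without its last letter, and $t$ is a \emph{child} of $t^-$. Put
\begin{align*}
\W&:=\{s\in2^{<\omega}:\ k\ge 2j\text{ whenever }j<k\text{ and }s_j=s_k=1\},\\
\W'&:=\{s\in2^{<\omega}:\ k> 2j\text{ whenever }j<k\text{ and }s_j=s_k=1\},
\end{align*}
and $\W^+:=\W\setminus\{\emptyset\}$. Both $\W$ and its subset $\W'$ are closed under taking initial segments and under appending $0$.

\begin{obser}\label{words}
The sets $\W$ and $\W'$ have the following properties.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item $\W^+=\{iu:\ i\in\{0,1\},\ u\in\W'\}$.
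\item Every $s\in\W$ has at least $m-2|s|$ extensions of length $m$ in $\W$.
\item For $u\in\W'$ of length $n$ put $z(u):=u\,0^n\,1\,0^{2n}\,1$. Then $z(u)\in\W\setminus\W'$, $z(u)^-\in\W'$ and $|z(u)|=4n+2$. The map $u\mapsto z(u)$ is injective.
\end{enumerate}
\end{obser}

\begin{proof}
For (a), note that $k+1\ge2(j+1)$ is equivalent to $k>2j$, and that the condition defining $\W$ always holds for $j=1$. For (b), extend $s$ by zeros except for a single one at a position $k$ with $2|s|<k\le m$. In (c), the two new ones stand at the positions $2n+1$ and $4n+2$. The length of $z(u)$ determines $n$, and so $z(u)$ determines $u$.
\end{proof}

Let $T^\circ$ be the locally finite tree with vertex set $\W$, root $\emptyset$, and an edge $e_t$ (a copy of $[0,1]$) from $t^-$ to $t$ for each $t\in\W^+$. An \emph{end} is an infinite word all of whose finite initial segments lie in $\W$. Let $T$ be $T^\circ$ together with all the ends. For $p\in T$ and $t\in\W^+$, let $p(t)\in[0,1]$ be the portion of $e_t$ traversed on the way from the root to $p$. These coordinates identify $T$ with the set of those $p\in[0,1]^{\W^+}$ which satisfy
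\begin{equation}\label{coordinates}
p(t)>0\ \Longrightarrow\
\begin{cases}
p(s)=1&\text{if }s\preceq t\text{ and }s\ne t,\\
p(s)=0&\text{if }s\text{ and }t\text{ are incomparable}
\end{cases}
\end{equation}
for all $s,t\in\W^+$. This set is closed, so $T$ is compact in the product topology. The set $T^\circ$ is dense in $T$.

Given numbers $\ell_m\in(0,1]$, $m\in\N$, with $\sum\ell_m<\infty$, put
\[
\rho(p,q):=\sum_{t\in\W^+}\ell_{|t|}\,|p(t)-q(t)|.
\]
For each value of $|t|$ at most two terms are nonzero. Hence $\rho$ is a continuous, and therefore compatible, metric on $T$. It is the usual geodesic metric in which $e_t$ has length $\ell_{|t|}$. Metrics of this form will be called \emph{admissible}. It is important that the next proposition comes before the choice of the metric.

\begin{prop}\label{structure}
Let $U$ be an open subset of a Peano continuum $X$, and suppose that uncountably many points of $U$ are not local cut points of $X$. Then there are a continuous surjection $\pi:X\to T$ which is constant outside $U$, points $b_s\in\pi^{-1}(s)$ for $s\in\W$, and compact sets $K_t\subseteq X$ for $t\in\W^+$, such that:
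\begin{enumerate}[noitemsep,label=(\roman*)]
\item $\pi^{-1}(\xi)$ is a singleton for every end $\xi$;
\item $\bigcup_{t\in\W^+}K_t$ is dense in $X$;
\item $b_{t^-}\in K_t$, and every point of $K_t$ is joined to $b_t$ by a path $\alpha$ such that $\pi\circ\alpha$ is a (weakly) monotone path in $e_t$;
\item for every $t\in\W^+$ there are an open set $O_t\supseteq K_t$ and a number $\Lambda_t$ such that $\pi|_{O_t}$ is $\Lambda_t$-Lipschitz for every admissible metric on $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Every uncountable separable metric space has a nonempty subset without isolated points. So there is a nonempty set $N\subseteq U$ which has no isolated points and contains no local cut point of $X$. We choose points $x_s\in N$, radii $r_s,R_s>0$ and sets $Z_s$, $s\in\W$, by induction. Start with any $x_\emptyset\in N$ and $r_\emptyset>\diam X$.

Suppose that $x_s$ and $r_s$ are given, and let $t$ range over the (one or two) children of $s$ in $\W$. Choose distinct points $x_t\in N\cap B(x_s,r_s)$. Choose $R_s<\frac12\diam X$ so small that the balls $\cB(x_t,R_s)$ are disjoint and lie in $U\cap B(x_s,r_s)$. By Observation \ref{plateau} there is a compact pathwise connected set $Z_s$ with
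\[
\cB(x_s,r_s)\setminus\bigcup_tB(x_t,R_s)\ \subseteq\ Z_s\ \subseteq\ B(x_s,2r_s)\setminus\bigcup_t\{x_t\}.
\]
Finally, choose $r_t<\min\{R_s/3,2^{-|t|}\}$ such that $B(x_t,3r_t)\cap Z_s=\emptyset$. This completes the inductive step. The set $Z_s$ contains the sphere $\{x:d(x,x_s)=r_s\}$ and the spheres $\{x:d(x,x_t)=R_s\}$. The latter are nonempty since $X$ is connected, so we can pick $b_s\in Z_s$.

Define $\pi$ by its coordinates:
\[
\pi(x)(t):=\max\bigl\{0,\min\{1,\,3-d(x,x_t)/r_t\}\bigr\},\qquad t\in\W^+.
\]
The coordinate $t$ equals $1$ on $B(x_t,2r_t)$ and vanishes outside $B(x_t,3r_t)$. The ball $B(x_t,3r_t)$ lies in $B(x_s,r_s)$ if $s$ is a proper initial segment of $t$, and it misses $B(x_s,3r_s)$ if $s$ and $t$ are incomparable. Thus \eqref{coordinates} holds, and $\pi$ is a continuous map into $T$. It sends $X\setminus U$ to the root and $Z_s$ to the vertex $s$. For $t\in\W^+$ put
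\[
A_t:=\{x:\ r_t\le d(x,x_t)\le R_{t^-}\},\qquad K_t:=Z_{t^-}\cup A_t\cup Z_t.
\]

On $A_t$ the coordinate $t^-$ equals $1$ (if $t^-\ne\emptyset$). The coordinates indexed by the children of $t$ and by the other child of $t^-$ (if there is one) vanish on $A_t$. Hence $\pi(K_t)\subseteq e_t$. Follow a geodesic from a point of $A_t$ towards $x_t$ and stop at distance $r_t$ from $x_t$. This path stays in $A_t$, it ends in $Z_t$, and the coordinate $t$ is nondecreasing along it. The sets $Z_{t^-}$ and $Z_t$ are pathwise connected, $\pi$ is constant on each of them, and $Z_{t^-}$ meets $A_t$. This proves (iii).

In particular, $\pi(X)$ contains every edge, and so $\pi$ is onto by compactness. If $\xi$ is an end, then $\pi^{-1}(\xi)\subseteq B(x_t,3r_t)$ for every nonempty initial segment $t$ of $\xi$. This gives (i).

To prove (ii), let $x\notin\bigcup K_t$ and suppose that $x\in B(x_s,r_s)$, as is the case for $s=\emptyset$. Since $x\notin Z_s$, we have $x\in B(x_t,R_s)$ for a child $t$ of $s$. Since $x\notin A_t$, we even have $x\in B(x_t,r_t)$. By induction there are arbitrarily long words $t$ with $d(x,b_t)<3r_t<3\cdot2^{-|t|}$, and $b_t\in K_t$.

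For (iv), let $O_t$ be the set of all $x$ such that $\pi(x)(s)<1$ for every $s\in\W$ of length $|t|+1$. By \eqref{coordinates}, the coordinates indexed by longer words vanish on $O_t$. So we can take $\Lambda_t:=\sum\{1/r_s:\ s\in\W^+,\ |s|\le|t|+1\}$.
\end{proof}

\begin{thm}\label{thmtree}
Let $U$ be an open subset of a Peano continuum $X$, and suppose that uncountably many points of $U$ are not local cut points of $X$. Then $X$ is a topological fractal with two witnessing maps, both constant outside $U$.
\end{thm}

\begin{proof}
Take $\pi$, $b_s$, $K_t$, $O_t$ and $\Lambda_t$ from Proposition \ref{structure}. We shall find an admissible metric $\rho$ and maps $\gamma_0,\gamma_1:T\to X$ to which Observation \ref{factor} applies.

\textbf{Step 1.} We choose the metric. For $t\in\W^+$ and $k\in\omega$ fix $\delta_{t,k}\in(0,2^{-k})$ such that the closed $\delta_{t,k}$-neighborhood of $K_t$ lies in $O_t$ and $\Lambda_t\delta_{t,k}<2^{-k-1}$. Then, for every admissible metric, each geodesic $\alpha$ which starts in $K_t$ satisfies
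\begin{equation}\label{smallsteps}
\len(\alpha)\le\delta_{t,k}\ \Longrightarrow\ \len(\pi\circ\alpha)<2^{-k-1}.
\end{equation}
Fix finite sets $E_{t,0}\subseteq E_{t,1}\subseteq\dots\subseteq K_t$ such that every point of $K_t$ is within distance $\delta_{t,k}$ of a point of $E_{t,k}$.

For $m\in\N$ put
\[
\kappa(m):=\lfloor\log_2(1+\ln m)\rfloor,\qquad a_m:=\frac{2^{-\kappa(m)}}{3m}.
\]
The function $\kappa:\N\to\omega$ is nondecreasing and tends to infinity. The sequence $(a_m)$ is strictly decreasing, and $\sum a_m=\infty$ because $a_m\ge1/(3m(1+\ln m))$. Put $m_{-1}:=0$ and choose integers $m_0<m_1<\dots$ successively, so large that
\begin{equation}\label{levels}
m_k\ge 2m_{k-1}+8|t|+|E_{t,k}|\qquad\text{for all }t\in\W^+\text{ with }\kappa(|t|)\le k,
\end{equation}
and that the numbers
\[
\theta_k:=2^{-k}\Big/\sum_{m_k<m\le m_{k+1}}a_m,\qquad k\in\omega,
\]
satisfy $1\ge\theta_0\ge\theta_1\ge\dots$. This is possible because \eqref{levels} involves only finitely many $t$ for each $k$, and because $\sum a_m$ diverges. Let $\ell_m:=a_m$ for $m\le m_0$, and $\ell_m:=\theta_ka_m$ for $m_k<m\le m_{k+1}$, $k\in\omega$. Then
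\begin{equation}\label{lengths}
1>\ell_1>\ell_2>\dots,\qquad \sum_{m_k<m\le m_{k+1}}\ell_m=2^{-k},\qquad 3m\ell_m\le2^{-\kappa(m)}.
\end{equation}
In particular $\sum\ell_m<\infty$. From now on $T$ carries the corresponding admissible metric $\rho$.

\textbf{Step 2.} We cover each $K_t$ using one branch of $T$. For $z\in\W^+$ let $T_z$ be the union of the edges $e_v$ with $z\preceq v$. A continuous map $\gamma$ from a union of edges into $X$ will be called \emph{short} if $\Lip(\pi\circ\gamma|_e)<1$ for each of these edges $e$.

\begin{claim}
Let $i\in\{0,1\}$, $u\in\W'$, $t=iu$ and $z=z(u)$. There is a short map $\gamma:T_z\to X$ such that $\gamma(z^-)=b_{iz^-}$, the closure of $\gamma(T_z)$ contains $K_t$, and $\gamma$ has a limit at every end extending $z$.
\end{claim}

To prove the Claim, put $k_0:=\kappa(|t|)$. For $k\ge k_0$ let $D_k$ be the set of extensions of $z$ in $\W$ of length $m_k$. Recall that $|z|=4|t|-2$. By \eqref{levels} and Observation \ref{words}(b), we have $|D_{k_0}|\ge|E_{t,k_0}|$, and every $w\in D_k$ has at least $|E_{t,k+1}|$ extensions in $D_{k+1}$.

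We define surjections $w\mapsto y_w$ of $D_k$ onto $E_{t,k}$ by induction on $k\ge k_0$. The first one is arbitrary. Given the surjection on $D_k$, map the extensions in $D_{k+1}$ of each $w\in D_k$ onto the set $E_{t,k+1}\cap\cB(y_w,\delta_{t,k})$. This set is nonempty, since it contains $y_w$. As $w$ runs through $D_k$, these sets cover $E_{t,k+1}$, by the choice of $E_{t,k}$.

Next, for every $w\in D_k$ we choose a path $\alpha_w$ ending at $y_w$ such that
\[
\len(\pi\circ\alpha_w)<2^{-k}.
\]
Let $k=k_0$. The word $iz^-$ belongs to $\W$, extends $t$, and has length $4|t|-2$. Concatenating paths given by (iii), we go from $b_{iz^-}$ to $b_t$ and then to $y_w\in K_t$. By \eqref{lengths}, the resulting path $\alpha_w$ satisfies
\[
\len(\pi\circ\alpha_w)\le\sum_{m=|t|}^{4|t|-2}\ell_m<3|t|\,\ell_{|t|}\le2^{-k_0}.
\]
If $k>k_0$, let $w^*$ be the initial segment of $w$ in $D_{k-1}$, and let $\alpha_w$ be a geodesic from $y_{w^*}$ to $y_w$ (a constant path if these points coincide). Its length is at most $\delta_{t,k-1}$, so \eqref{smallsteps} gives the required bound. In both cases Observation \ref{reparam} allows us to assume that $\alpha_w$ is defined on $[0,2^{-k}]$ and that $\Lip(\pi\circ\alpha_w)<1$.

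On the edges $e_v\subseteq T_z$ with $|v|\le m_{k_0}$ let $\gamma$ be constant, equal to $b_{iz^-}$. For $w\in D_k$ let $F_w$ be the union of the edges $e_v$ with $w\preceq v$ and $m_k<|v|\le m_{k+1}$, and put
\[
\gamma(p):=\alpha_w(\rho(w,p)),\qquad p\in F_w.
\]
By \eqref{lengths}, the function $\rho(w,\cdot)$ maps $F_w$ onto $[0,2^{-k}]$, and it equals $2^{-k}$ at every extension $w'\in D_{k+1}$ of $w$. Since $\alpha_w(2^{-k})=y_w=\alpha_{w'}(0)$, and since the paths with $k=k_0$ start at $b_{iz^-}$, the definitions agree at the common vertices. So $\gamma$ is a short map on $T_z$. Its image contains $\bigcup_{k\ge k_0}E_{t,k}$, which is dense in $K_t$.

Finally, let $w\in D_k$ with $k>k_0$. Every point of $T_z$ lying beyond $w$ is mapped to within distance $\sum_{j\ge k-1}\delta_{t,j}<2^{2-k}$ of $\gamma(w)$. As $X$ is complete, $\gamma$ has a limit at every end extending $z$. The Claim is proved.

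\textbf{Step 3.} Fix $i\in\{0,1\}$. We define a short map $\gamma_i:T^\circ\to X$. For $u\in\W'$ put $\gamma_i(u):=b_{iu}$. If $u\ne\emptyset$, then (iii) gives a path $\alpha$ from $b_{iu^-}$ to $b_{iu}$ with
\[
\len(\pi\circ\alpha)=\ell_{|u|+1}<\ell_{|u|}.
\]
By Observation \ref{reparam}, a reparametrization of $\alpha$ defines $\gamma_i$ as a short map on $e_u$.

Every other edge lies in exactly one branch $T_z$ with $z\in\W\setminus\W'$ and $z^-\in\W'$. Such a branch is attached to the rest of $T^\circ$ only at $z^-$. If $z=z(u)$ for some $u\in\W'$, then $u$ is unique, and we define $\gamma_i$ on $T_z$ by the Claim. Otherwise let $\gamma_i$ be constant on $T_z$, equal to $b_{iz^-}$. The map $\gamma_i$ is continuous since $T^\circ$ is locally finite. It is short, so $\pi\circ\gamma_i$ is $1$-Lipschitz on $T^\circ$.

We check that $\gamma_i$ has a limit at every end $\xi$. This is already known if $\xi$ has an initial segment outside $\W'$. Otherwise $i\xi$ is an end, and $\pi(\gamma_i(u))=iu$ for all initial segments $u$ of $\xi$. Since $\pi\circ\gamma_i$ is $1$-Lipschitz, $\pi(\gamma_i(p))\to i\xi$ as $p\to\xi$ in $T^\circ$. By (i) and the compactness of $X$, the points $\gamma_i(p)$ converge to the only point of $\pi^{-1}(i\xi)$. Consequently $\gamma_i$ extends to a continuous map $\gamma_i:T\to X$.

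\textbf{Step 4.} We verify the hypotheses of Observation \ref{factor}. By Observation \ref{words}(a),(c) and the Claim, the compact set $\gamma_0(T)\cup\gamma_1(T)$ contains every $K_t$. By (ii), it equals $X$.

The map $h_i:=\pi\circ\gamma_i$ is $1$-Lipschitz on $T$ by continuity. Let $p,q\in T$ be distinct. The geodesic from $p$ to $q$ passes, in this order, through two distinct points $p',q'$ of a single edge. As $\gamma_i$ is short,
\begin{align*}
\rho(h_i(p),h_i(q))&\le\rho(p,p')+\rho(h_i(p'),h_i(q'))+\rho(q',q)\\
&<\rho(p,p')+\rho(p',q')+\rho(q',q)=\rho(p,q).
\end{align*}
Thus $h_0,h_1$ are weak contractions, and $\gamma_0\circ\pi$, $\gamma_1\circ\pi$ are witnessing maps. They are constant outside $U$ because $\pi$ is.
\end{proof}

We turn to continua with many local cut points. They contain subsets which can serve as the edges of a graph.

\begin{defn}
A link in a Peano continuum $X$ is a closed set $M\subseteq X$ with two distinct points $a,b\in M$, called its tips, such that:
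\begin{itemize}[noitemsep]
\item $M^\circ:=M\setminus\{a,b\}$ is open in $X$;
\item there are a path $\sigma_M$ from $a$ to $b$ with image $M$ and a continuous map $q_M:M\to[0,1]$ such that $q_M(a)=0$, $q_M(b)=1$ and $q_M\circ\sigma_M$ is nondecreasing.
\end{itemize}
\end{defn}

The next lemma is a local version of the decompositions along a Cantor set due to Karasov\'a and Vejnar \cite[Section 3]{KV}. We prove it in the form we need.

\begin{lemma}\label{links}
Let $X$ be a Peano continuum, let $A\subseteq X$ be an arc containing uncountably many local cut points of $X$, and let $O\supseteq A$ be open. Then there is a link $M\subseteq O$ whose tips lie on $A$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} The space $X$ has a countable base of connected open sets. So some connected open set $P\subseteq O$ has uncountably many cut points lying on $A$. Since $A\cap P$ is a countable union of arcs, we may shrink $A$ and assume that $A\subseteq P$. Order $A$ from one endpoint $a_0$ to the other endpoint $a_1$, and use interval notation for its subarcs.

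Suppose that $x\in A$ and that a component $Q$ of $P\setminus\{x\}$ misses $A$. The boundary of $Q$ in $P$ is $\{x\}$. Hence $Q$ is a component of $P\setminus A$, and it determines $x$. As $P\setminus A$ has countably many components, there are only countably many such points $x$. Therefore all but countably many cut points of $P$ on $A$ belong to the set $D$ of those $x\in(a_0,a_1)$ for which $P\setminus\{x\}$ has exactly two components
\[
L_x\supseteq[a_0,x)\qquad\text{and}\qquad R_x\supseteq(x,a_1].
\]
By Theorem \ref{classical}(2), $D$ differs by a countable set from the intersection of all arcs joining $a_0$ to $a_1$ in $P$. Thus $D$ is an uncountable Borel set, and it contains a Cantor set $C$ \cite[Theorem 13.6]{Kechris}.

\textbf{Step 2.} Let $x<y$ be points of $C$. By connectedness, $L_x\cup\{x\}\subseteq L_y$ and $R_y\cup\{y\}\subseteq R_x$. Put
\[
M(x,y):=P\setminus(L_x\cup R_y)=(R_x\cap L_y)\cup\{x,y\}.
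\]
This set is closed in $P$, and it becomes open in $X$ when $x,y$ are removed. Sending $L_x$ to $x$ and $R_y$ to $y$ retracts $P$ onto $M(x,y)$, so $M(x,y)$ is connected and locally connected. Disjoint arcs $[x,y]$ give disjoint sets $M(x,y)$.

We claim that $\diam M(x_n,y_n)\to0$ whenever the arcs $[x_n,y_n]$ are pairwise disjoint. Otherwise there is $\varepsilon>0$ such that the $2\varepsilon$-neighborhood of $A$ lies in $P$ and, for infinitely many $n$, some $p_n\in M(x_n,y_n)$ satisfies $d(p_n,x_n)=\varepsilon$. Since $d(x_n,y_n)\to0$, for large such $n$ the connected set $B(p_n,\varepsilon/2)\subseteq P$ misses $x_n$ and $y_n$. Hence it lies in $M(x_n,y_n)$. We get infinitely many disjoint balls of the same radius, which contradicts compactness.

The set $C$ contains infinitely many Cantor sets spanning pairwise disjoint subarcs of $A$. Replacing $C$ by a suitable one of them, we may assume that the closure of $M:=M(a,b)$ lies in $P$, where $a:=\min C$ and $b:=\max C$. Then $M$ is compact, and all the sets $M(x,y)$ with $x<y$ in $C$ are Peano subcontinua of $M$.

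\textbf{Step 3.} Call $[x,y]$ a \emph{gap} if $x<y$ and $[x,y]\cap C=\{x,y\}$. The gaps are pairwise disjoint, and $M(x,y)\cap C=\{x,y\}$ for each gap. We show that every $p\in M\setminus C$ lies in $M(x,y)$ for some gap. The sets
\[
C^-:=\{x\in C:p\in R_x\}\ni a,\qquad C^+:=\{x\in C:p\in L_x\}\ni b
\]
partition $C$ into an initial and a final segment. If $x\in C^-$, then a path from $p$ to $a_1$ in $R_x$ misses a neighborhood of $x$. So $C^-$ is open in $C$, and by symmetry so is $C^+$. Hence $[\max C^-,\min C^+]$ is the required gap.

Let $\sigma_M:[a,b]\to M$ be the identity on $C$, and on each gap $[x,y]$ let it be a path from $x$ to $y$ with image $M(x,y)$. This map is onto. It is continuous because the diameters of these images tend to zero. Let $q:[a,b]\to[0,1]$ be a nondecreasing continuous surjection which is constant on every gap. Then $q$ is constant on the fibers of $\sigma_M$, so $q=q_M\circ\sigma_M$ for some $q_M:M\to[0,1]$. Since $\sigma_M$ is a quotient map, $q_M$ is continuous.
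\end{proof}

\begin{lemma}\label{transfer}
Let $M_1,\dots,M_n$, $n\in\N$, be pairwise disjoint links in a Peano continuum $X$, and let $H:=X\setminus\bigcup_jM_j^\circ$.
\begin{enumerate}[label=(\alph*)]
\item Every component of $H$ is a Peano continuum containing a tip of some $M_j$.
\item Suppose that either $H$ is connected and $Y$ is a wedge of $n$ circles of arbitrary lengths, with the geodesic metric and common point $o$, or $n=1$, $H$ is disconnected and $Y=[0,1]$. If $Y$ is covered by the images of $k$ contractions $g_1,\dots,g_k:Y\to Y$, then $X$ has witnessing maps of the form $\sigma\circ g_i\circ\pi$, $1\le i\le k$. Here $\pi:X\to Y$ and $\sigma:Y\to X$ are continuous, and $\pi(H)=\{o\}$ or $\pi(H)=\{0,1\}$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $H$ is closed, and each of its boundary points is a tip. So a path starting in $H$ stays in $H$ at least until it first meets a tip. It follows that each component of $H$ contains a tip; in particular, there are finitely many components. Let $p\in H$, and let $B$ be a ball centered at $p$ which contains no tip other than possibly $p$. Geodesics from the points of $B\cap H$ to $p$ stay in $B\cap H$. Thus $H$ is locally connected.

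(b) Fix $c>1$ such that $c\Lip(g_i)<1$ for all $i$. It suffices to find continuous surjections $\pi$ and $\sigma$ with the prescribed $\pi(H)$ and with $\Lip(\pi\circ\sigma)\le c$. Then Observation \ref{factor} applies to $\gamma_i:=\sigma\circ g_i$.

Suppose that $H$ is connected. Let $\lambda_j:[0,1]\to Y$ be a loop at $o$ which runs once around the $j$-th circle $S_j$ at constant speed. Put $\pi:=o$ on $H$ and $\pi:=\lambda_j\circ q_{M_j}$ on $M_j$. Fix $x_0\in H$. By (a) and Theorem \ref{classical}(1), there is a loop $\alpha_j$ at $x_0$ which first runs through all of $H$ without leaving it, then follows $\sigma_{M_j}$, and then returns to $x_0$ within $H$. The length of $\pi\circ\alpha_j$ equals that of $S_j$. By Observation \ref{reparam}, a reparametrization of $\alpha_j$ gives a map $\sigma$ of $S_j$ onto $H\cup M_j$ such that $\sigma(o)=x_0$ and $\pi\circ\sigma$ is $c$-Lipschitz on $S_j$. Together these maps form the required surjection $\sigma:Y\to X$.

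In the other case, by (a), $H$ has exactly two components $H_a$ and $H_b$, containing the tips $a$ and $b$ of $M_1$. Put $\pi:=0$ on $H_a$, $\pi:=q_{M_1}$ on $M_1$ and $\pi:=1$ on $H_b$. Let $\alpha$ be the concatenation of a path with image $H_a$, the path $\sigma_{M_1}$, and a path with image $H_b$. Then $\len(\pi\circ\alpha)=1$, and Observation \ref{reparam} gives $\sigma$.
\end{proof}

\begin{obser}\label{eight}
The wedge $Y$ of two circles of lengths $4$ and $6$, with the geodesic metric $\rho$, is covered by the images of two contractions.
\end{obser}

\begin{proof}
Write $S_1=\R/4\Z$ and $S_2=\R/6\Z$, glued at the common point $o=0$. Define
\begin{align*}
g_1(y)&:=\tfrac67\rho(y,o)\in S_2, & g_2(y)&:=\tfrac67\bigl(4-\rho(y,o)\bigr)\in S_2 &&\text{for }y\in S_1,\\
g_1(y)&:=\tfrac23y\in S_1, & g_2(y)&:=\tfrac67\bigl(4+\rho(y,o)\bigr)\in S_2 &&\text{for }y\in S_2.
\end{align*}
Both maps are well defined and $\frac67$-Lipschitz. The image of $g_1$ consists of $S_1$ and the arc $[0,\frac{12}7]$ of $S_2$. The image of $g_2$ is the arc $[\frac{12}7,6]$ of $S_2$.
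\end{proof}

\begin{thm}\label{thmcut}
Let $X$ be a nondegenerate Peano continuum which is not a simple closed curve. If all but countably many points of $X$ are local cut points, then $X$ is a topological fractal with two witnessing maps.
\end{thm}

\begin{proof}
The interval $[0,1]$ is covered by the images of two contractions, so we may assume that $X$ is not an arc. By Theorem \ref{classical}(3), $X$ contains arcs $A_1,A_2,A_3$ which have a common endpoint $v$ and are otherwise disjoint. Choose arcs $A_j'\subseteq A_j\setminus\{v\}$ and pairwise disjoint open sets $O_j\supseteq A_j'$ such that $O_j\cap A_i=\emptyset$ for $i\ne j$. Lemma \ref{links} gives links $M_j\subseteq O_j$ with tips on $A_j'$. Let $H:=X\setminus\bigcup_jM_j^\circ$, and let $H_0$ be the component of $H$ containing $v$. Following $A_j$ from $v$ to the first tip on it, we see that $H_0$ contains a tip of each $M_j$.

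Consider the finite multigraph $G$ whose vertices are the components of $H$ and whose three edges are the links. Each link joins the components containing its tips, and loops are allowed. For $J\subseteq\{1,2,3\}$, the set $X\setminus\bigcup_{j\in J}M_j^\circ$ is the union of the components of $H$ and the continua $M_j$, $j\notin J$. So it is connected if and only if $G$ is connected after the edges indexed by $J$ are deleted. In particular, $G$ is connected.

If deleting some edge $M_j$ disconnects $G$, we apply Lemma \ref{transfer}(b) to this single link and to $Y=[0,1]$. Otherwise every vertex of $G$ has degree at least $2$. The degree of $H_0$ is at least $3$ and the degrees sum to $6$, so $G$ has at most two vertices. A spanning tree of $G$ then has at most one edge. Hence two edges can be deleted without disconnecting $G$. We apply Lemma \ref{transfer}(b) to these two links and to the space from Observation \ref{eight}.
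\end{proof}

\begin{thm}\label{main}
Every Peano continuum $X$ is a topological fractal, and
\[
\wn(X)=\begin{cases}
1&\text{if $X$ is a point},\\
3&\text{if $X$ is a simple closed curve},\\
2&\text{otherwise}.
\end{cases}
\]
\end{thm}

\begin{proof}
The case of a point is trivial. That a simple closed curve has witnessing number three is the main result of \cite{Vejnar} (for the upper bound see also \cite{KV} or Theorem \ref{regen}). For every other $X$, two witnessing maps are provided by Theorem \ref{thmtree} with $U=X$ or by Theorem \ref{thmcut}. One map is not enough, as all its iterates would be onto.
\end{proof}

\section{Self-regenerating fractals}\label{secregen}

The following notion comes from \cite{Nowak}, where it is attributed to Banakh.

\begin{defn}
A compact metrizable space $X$ is a self-regenerating fractal if, for each nonempty open $U\subseteq X$, it has a family of witnessing maps all of which are constant on $X\setminus U$.
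\end{defn}

Nowak \cite[Section 4]{Nowak} asked whether every Peano continuum which is a topological fractal contains a self-regenerating fractal with nonempty interior. She also asked whether there is a Peano continuum containing no such set. Karasov\'a and Vejnar \cite[Section 4]{KV} showed that each of these problems reduces to the other. It turns out that the whole space can always be taken as the required set.

\begin{thm}\label{regen}
Every Peano continuum $X$ is a self-regenerating fractal. For each nonempty open $U\subseteq X$, at most three witnessing maps constant outside $U$ are needed.
\end{thm}

\begin{proof}
We may assume that $X$ is nondegenerate. By Theorem \ref{thmtree}, we may also assume that all but countably many points of $U$ are local cut points. Since $U$ contains an arc, Lemma \ref{links} gives a link $M\subseteq U$. Let $H:=X\setminus M^\circ$. Put $Y:=\R/\Z$ if $H$ is connected, and $Y:=[0,1]$ otherwise. In both cases the formula
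\[
g_i(y):=\frac{i-1+2\min\{y,1-y\}}3,\qquad y\in[0,1],\quad i=1,2,3,
\]
defines three contractions of $Y$ whose images cover $Y$, and $g_i(0)=g_i(1)$. So the witnessing maps $\sigma\circ g_i\circ\pi$ from Lemma \ref{transfer}(b) are constant on $H\supseteq X\setminus U$.
\end{proof}

By \cite{Vejnar}, the circle shows that the number three cannot be lowered.

\section{Final remarks and questions}\label{secfinal}

The following special cases of Theorem \ref{main} answer the questions in \cite[Section 5]{KV} which remained open after \cite{Vejnar}. For the last item, recall that rim-finite continua are locally connected.

\begin{cor}
The following spaces are topological fractals with witnessing number two:
\begin{itemize}[noitemsep]
\item the Hilbert cube;
\item the spheres $S^n$ for $n\ge2$;
\item all nondegenerate rim-finite continua other than the simple closed curve, in particular all other nondegenerate connected graphs.
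\end{itemize}
\end{cor}

\begin{rem}
By the remetrization theorem of \cite[Section 6]{BKNNS}, any family of witnessing maps consists of weak contractions in a suitable compatible metric. Hence every Peano continuum other than the circle has a compatible metric in which it is the attractor of two weak contractions. The metric cannot be prescribed. As noted in \cite{KV}, the sphere $S^n$ with its Euclidean metric needs at least $n+2$ weak contractions.
\end{rem}

Weak contractions cannot be replaced by contractions in general, even in dimension one \cite{BN}. For spaces which do admit contractions, the proof of Theorem \ref{thmtree} says nothing about their number, since it gives no common Lipschitz constant below one.

\begin{question}
Let $n\ge2$. Is there a compatible metric on $S^n$ in which it is the attractor of two contractions?
\end{question}

Theorem \ref{main} and Hata's necessary condition show that a continuum is a topological fractal if and only if it is locally connected. Zero-dimensional topological fractals were characterized in \cite{BNS}. We do not know a common generalization of the two results.

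\begin{question}
Which compact metrizable spaces are topological fractals?
\end{question}

\end{document}
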